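\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\def\bR{\mathbb R}\def\bC{\mathbb C}\def\bi{\mathbf i}
\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\fn{\mathfrak n}\def\fz{\mathfrak z}
\def\SL{\mathrm{SL}}\def\Ad{\mathrm{Ad}}\def\ad{\mathrm{ad}\,}\def\tr{\mathrm{tr}}

\begin{document}

\title{Polarized relations via standard triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr, Pearlstein and Robles proved that every polarized relation between $\bR$--split polarized mixed Hodge structures on a Mumford--Tate domain is realized by commuting horizontal $\SL(2)$'s. To do so they extended the several-variable $\SL(2)$--orbit theorem to these domains. We give a short proof that uses neither that theorem nor Deligne's algebraic version of it.

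The first $\SL(2)$ is any one supplied by the graded Jacobson--Morozov theorem. The second exists because the stabilizer of a polarized Hodge structure is compact. Iterating the construction handles a whole chain of faces of a nilpotent cone.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Objective}

A several-variable degeneration of Hodge structure assigns a type of limit mixed Hodge structure to each face of its monodromy cone. The \emph{polarized relations} of Kerr, Pearlstein and Robles record which types can occur on a cone and one of its faces. The central result about them is \cite[Theorem 3.11]{KPR}: each such relation already occurs for a cone generated by commuting horizontal $\SL(2)$'s. The algorithm of \cite[\S3]{KPR} and the classifications for period domains and complete flag domains in \cite[\S\S5, 7]{KPR} all rest on this theorem.

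Our aim is to deduce the theorem, for every Mumford--Tate domain, from elementary Lie theory and the facts that are needed to state it. The substance of the proof is the three steps of Proposition \ref{P:main}.

\subsection{Definitions}\label{S:def}

Fix a weight $k$, $Q$--polarized Hodge structure on a rational vector space $V$, and let $G\subset\mathrm{Aut}(V,Q)$ be the reductive group fixing its Hodge tensors. The orbits of its Hodge flag under $G(\bR)^+$ and $G(\bC)$ are the Mumford--Tate domain $D$ and the compact dual $\check D$. The group $\mathrm{Aut}(V_\bR,Q)$ acts properly on the ambient period domain. Hence points of $D$ have compact stabilizers in $G(\bR)^+$, and $D$ is closed in the period domain.

\subsubsection{Nilpotent orbits}

A \emph{nilpotent orbit} $\theta=(F;N_1,\dots,N_\ell)$ on $D$ consists of $F\in\check D$ and commuting nilpotents $N_j\in\fg_\bR$, possibly zero, such that $N_jF^p\subset F^{p-1}$ and
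\[
  \exp\big(\textstyle\sum z_jN_j\big)F\in D\qquad\text{whenever all } \mathrm{Im}\,z_j\gg0 .
\]
We call $\theta$ \emph{positive} if this holds whenever all $\mathrm{Im}\,z_j>0$. Its cone is $\sigma=\sum\bR_{>0}N_j$.

\subsubsection{Polarized mixed Hodge structures}

Write $W(M)$ for the weight filtration, centered at $0$, of a nilpotent $M\in\fg_\bR$. A mixed Hodge structure $(F,W(M)[-k])$ is \emph{polarized by $M$} if $MF^p\subset F^{p-1}$ and $Q(\cdot,M^m\cdot)$ polarizes the primitive part of the graded piece of weight $k+m$, for all $m\ge0$. The definition of polarized relations depends on three standard facts.
\begin{itemize}
\item[(H1)] For a nilpotent orbit, $W=W(M)$ is the same for all $M\in\sigma$, and $(F,W[-k])$ is a mixed Hodge structure polarized by each $M\in\sigma$ \cite[(6.16)]{Sch}, \cite[(3.3)]{CK}. In particular the $N_j$ are $(-1,-1)$--morphisms.
\item[(H2)] A real mixed Hodge structure has a unique real endomorphism $\delta$ that strictly lowers both indices of the Deligne bigrading $I^{p,q}$ and for which $e^{-\bi\delta}F$ is $\bR$--split. It is compatible with morphisms, Tate twists, duals and tensor products \cite[(2.20)]{CKS}.
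\item[(H3)] If $(F,W(M)[-k])$ is $\bR$--split and polarized by $M$, then $e^{\bi M}F$ is a $Q$--polarized Hodge structure \cite[(3.12)]{CKS}.
\end{itemize}
We say that $\theta$ is \emph{$\bR$--split} if $\delta=0$. In that case the operator $Y$ acting on $I^{p,q}$ by $p+q-k$ is \emph{the grading of $\theta$}. For any $\theta$,
\[
  \tilde\theta\ :=\ (e^{-\bi\delta}F;N_1,\dots,N_\ell)
\]
is a positive $\bR$--split nilpotent orbit on $D$; a proof is included in Lemma \ref{L:limit}. In particular, $\bR$--split nilpotent orbits are positive.

\subsubsection{Horizontal $\SL(2)$'s}

A standard triple $\{N^+,Y,N\}\subset\fg_\bR$ is \emph{horizontal} at $\varphi\in D$ if $N^++N-\bi Y$ has Hodge type $(1,-1)$ for $\varphi$. An $\bR$--split nilpotent orbit $(F;N_1,\dots,N_\ell)$ is an \emph{$\SL(2)$--orbit} if the $N_j$ are the nilnegative elements of pairwise commuting standard triples, each horizontal at $\exp(\bi\sum N_j)F$.

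\subsection{Polarized relations}

Let $\Psi_D$ be the set of $G(\bR)^+$--conjugacy classes of one-variable $\bR$--split nilpotent orbits on $D$. For any one-variable nilpotent orbit $\theta=(F;N)$, let $[F,N]\in\Psi_D$ denote the class of $\tilde\theta$. For a positive nilpotent orbit $\theta$ and $J\subset\{1,\dots,\ell\}$, set
\[
  N_J:=\sum_{j\in J}N_j,\qquad
  \psi_\theta(J):=\big[\exp(\bi N_{J^c})F,\,N_J\big]\in\Psi_D .
\]
When $\theta$ is $\bR$--split and $J$ indexes the generators of a face $\tau$, this is the class $\psi^\circ(\tau)$ of \cite[\S3.1]{KPR}.

An $\bR$--split $\theta$ \emph{realizes the polarized relation} $a\preceq b$ if $a=\psi_\theta(J)$ for such a $J$, and $b=\psi_\theta(\{1,\dots,\ell\})$. There are surjections $\pi:\Psi_D\to\mathbf N_D$ and $\phi_\infty:\Psi_D\to\mathbf\Delta_D$ sending an $\bR$--split $(F;N)$ to the $G(\bR)^+$--orbits of $N$ and of $\lim_{y\to\infty}e^{\bi yN}F$. The polarized relations realized by $\theta$ on $\mathbf N_D$ and $\mathbf\Delta_D$ are the images of those that it realizes on $\Psi_D$.

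\begin{theorem}[Kerr--Pearlstein--Robles]\label{T:1}
Every polarized relation on $\Psi_D$, $\mathbf N_D$ or $\mathbf\Delta_D$ is realized by a two-variable $\SL(2)$--orbit on $D$.
\end{theorem}

\noindent The proof occupies \S\ref{S:two}. The argument in \cite{KPR} treats a chain of faces at once, and so does ours.

\begin{theorem}\label{T:2}
For every $\bR$--split nilpotent orbit $\theta=(F;N_1,\dots,N_\ell)$ on $D$ there is an $\SL(2)$--orbit $\hat\theta=(F;\hat N_1,\dots,\hat N_\ell)$ on $D$ such that
\begin{equation}\label{E:chain}
  \psi_{\hat\theta}(\{1,\dots,j\})=\psi_\theta(\{1,\dots,j\}),\qquad 0\le j\le\ell .
\end{equation}
\end{theorem}

\noindent We prove this in \S\ref{S:chain}. The construction of $\hat\theta$ involves choices, and every choice works. The particular cone $\hat\sigma$ named in \cite[Theorem 3.11]{KPR} comes from one of them (\S\ref{S:CKS}).

\begin{example}[Period domain for $\mathbf h=(g,g)$]
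Let $V_\bR=U\oplus U^*$ and $F^1=U_\bC$. Let $N,N':U\to U^*$ be positive semidefinite forms with $N+N'$ definite. Choose any complement $U_1$ to $U_2=\ker N$. Our first $\SL(2)$ acts on $U_1\oplus U_1^*$ and has nilnegative element $N$. The second acts on $U_2\oplus U_2^*$ and has nilnegative element $N'|_{U_2\times U_2}$. The $\SL(2)$--orbit theorem would select the $N'$--orthogonal complement $U_1$, but the classes in $\Psi_D$ do not depend on this choice.
\end{example}

\subsection{Earlier work}

The proof in \cite{KPR} begins with the several-variable $\SL(2)$--orbit theorem of Cattani, Kaplan and Schmid \cite[(4.20)]{CKS}, which is extended to Mumford--Tate domains in \cite[\S4]{KPR}. The asymptotic part of that theorem gives the result for $\mathbf\Delta_D$. It is carried over to $\Psi_D$ by the injectivity of $\phi_\infty$, whose proof uses Robles's classification \cite{Ro}.

The closest predecessor of our argument is Deligne's algebraic construction of the commuting triples; see \cite{Sz}, \cite{BP} and \cite[\S6]{BPR}. It takes as input the relative weight filtration theorem of \cite{CK}, and singles out one grading by a highest weight condition. A further theorem relates this grading to the Hodge flag. From Deligne and \cite{CKS} we take the idea of replacing a nilpotent by its component of weight zero, and the downward induction of \S\ref{S:chain}. The simplification is that no distinguished grading has to be found, and that a trace computation replaces the relative weight filtration theorem. For Lefschetz modules, related hard Lefschetz and Hodge--Riemann statements are proved by a different method in \cite{AHL}.

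Several smaller ingredients are also borrowed. The open orbit argument in Step 3 is that of \cite[Corollary 4.9]{Ro} and \cite[\S3]{BPR}. Lemmas \ref{L:tensor} and \ref{L:rigid} are due to Kerr and Pearlstein \cite{KP1}. The closedness of $D$ is used in Lemma \ref{L:limit} as it is in \cite[\S4.1]{KPR}. The duality in Step 2 is modeled on the usual proof of the Jacobson--Morozov theorem. All of these ingredients are proved below.

\subsection{Technical remarks}

\begin{itemize}
\item[(i)] The only Hodge-theoretic results assumed in the proofs of Theorems \ref{T:1} and \ref{T:2} are (H1)--(H3). The last two are linear algebra. The first rests on Schmid's one-variable theory, and without it $\psi_\theta$ is not defined. The assertion of \cite[(3.3)]{CK} about relative weight filtrations is not used.
\item[(ii)] We do not reprove the analytic estimates of \cite[\S4]{KPR}; the theorems above do not need them.
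\item[(iii)] Conventions and the Lie-theoretic facts (A1)--(A4) are collected in the appendix.
\end{itemize}

\section{Two commuting $\SL(2)$'s}\label{S:two}

We first check that the class of a nilpotent orbit can be computed from any grading of its weight filtration (\S\ref{S:split}), and fix the subalgebra in which we will work (\S\ref{S:adapt}). The construction itself is in \S\ref{S:main}.

\subsection{Splittings}\label{S:split}

\begin{lemma}\label{L:tensor}
Let $F\in\check D$, let $M\in\fg_\bR$ be nilpotent, and suppose that $(F,W(M)[-k])$ is a mixed Hodge structure. Then $\delta\in\fg_\bR$. If $\delta=0$, the operators $Y$ and $A$ acting on $I^{p,q}$ by $p+q-k$ and $\bi(p-q)$ lie in $\fg_\bR$.
\end{lemma}

\begin{proof}
Take one of the Hodge tensors defining $G$, say of type $(m,m)$. It is real, it lies in $F^m$, and it has weight at most $2m$ because $M$ kills it. So it defines a morphism of mixed Hodge structures from $\bR(-m)$, and is killed by $\delta$, $Y$ and $A$.
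\end{proof}

\begin{lemma}\label{L:limit}
Let $\theta=(F;N_1,\dots,N_\ell)$ be a nilpotent orbit on $D$, and let $H\in\fg_\bR$ grade $W$. Then
\[
  \theta^H=(F^H;N_1^H,\dots,N_\ell^H):=\lim_{t\to\infty}e^{tH}\cdot(F;e^{2t}N_1,\dots,e^{2t}N_\ell)
\]
exists and is $G(\bR)^+$--conjugate to $\tilde\theta$. It is a positive $\bR$--split nilpotent orbit on $D$ with grading $H$.
\end{lemma}

\noindent Here $N_j^H$ is simply the component of $N_j$ of $H$--weight $-2$.

\begin{proof}
By Lemma \ref{L:tensor}, $\tilde F=e^{-\bi\delta}F$ lies in $\check D$ and its grading $\tilde Y$ lies in $\fg_\bR$. Now $\tilde Y$ preserves $\tilde F$, the $N_j$ have $\tilde Y$--weight $-2$, and $\delta$ has negative $\tilde Y$--weights. Hence $\theta^{\tilde Y}=\tilde\theta$.

Each $M\in\sigma$ polarizes $(\tilde F,W[-k])$, as $\delta$ commutes with $M$ and vanishes on $\mathrm{Gr}^W$. By (H3), the point
\[
  e^{\bi M}\tilde F=\lim_{t\to\infty}e^{t\tilde Y}\exp(\bi e^{2t}M)F
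\]
lies in the period domain. It is a limit of points of $D$, so it lies in $D$. This proves the lemma for $H=\tilde Y$.

In general $H=\Ad(u)\tilde Y$ with $u\in G(\bR)^+$ as in (A3). Then
\[
  e^{tH}=u\,\big(e^{t\tilde Y}u^{-1}e^{-t\tilde Y}\big)\,e^{t\tilde Y},
\]
and the middle factor tends to $1$. So $\theta^H=u\cdot\tilde\theta$.
\end{proof}

\subsection{Adapted subalgebras}\label{S:adapt}

Let $\theta=(F;N_1,\dots,N_\ell)$ be $\bR$--split with grading $Y$. For a subalgebra $\fh$ stable under $\ad Y$, write $\fh_m$ for the $m$--eigenspace.

\begin{definition}
A reductive subalgebra $\fh\subset\fg_\bR$ is \emph{adapted} to $\theta$ if it contains $Y$ and the $N_j$, and $\fh_{2r}F^p\subset F^{p+r}$ for all integers $r,p$. We write $L\subset G(\bR)^+$ for the connected subgroup with Lie algebra $\fh_0$. It fixes $F$.
\end{definition}

The centralizer of $A$ in $\fg_\bR$ is adapted, since its elements of $Y$--weight $2r$ map $I^{p,q}$ into $I^{p+r,q+r}$. This is the ``diagonal Levi'' of \cite{KPR}, and it is the only example needed for Theorem \ref{T:1}.

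\begin{lemma}\label{L:hor}
Let $\fh$ be adapted to $\theta$, and let $\{\hat N_j^+,\hat Y_j,\hat N_j\}\subset\fh$ be pairwise commuting standard triples with
\[
  \textstyle\sum\hat Y_j=Y\qquad\text{and}\qquad\varphi:=\exp(\bi\sum\hat N_j)F\in D .
\]
Then $(F;\hat N_1,\dots,\hat N_\ell)$ is an $\SL(2)$--orbit on $D$.
\end{lemma}

\begin{proof}
The members of each triple lie in $\fh_2$, $\fh_0$ and $\fh_{-2}$. So $\hat N_jF^p\subset F^{p-1}$, and for real $x_j$ and $y_j>0$,
\[
  \exp\big(\textstyle\sum(x_j+\bi y_j)\hat N_j\big)F=\prod e^{x_j\hat N_j}\,y_j^{-\hat Y_j/2}\cdot\varphi\in D .
\]
This nilpotent orbit is $\bR$--split: its weight filtration is graded by $Y$, so its mixed Hodge structure is that of $\theta$.

Put $g=\exp(\bi\sum\hat N_j)$. Then $\hat N_j^++\hat N_j-\bi\hat Y_j=\Ad(g)\hat N_j^+$ lies in $F^1_\varphi\fg$. The complex span of the $j$th triple lies in $F^{-1}\fg$ and is stable under $\Ad(g)$ and complex conjugation. It therefore lies in $\overline{F^{-1}_\varphi\fg}$. So $\Ad(g)\hat N^+_j$ has type $(1,-1)$.
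\end{proof}

\subsection{The construction}\label{S:main}

Let $(F;N,N')$ be an $\bR$--split nilpotent orbit on $D$, with grading $Y$ and adapted subalgebra $\fh$. Using (A4), choose any standard triple
\begin{equation}\label{E:triple}
  \{N^+,H,N\}\qquad\text{with}\qquad N^+\in\fh_2,\quad H\in\fh_0 .
\end{equation}
Let $\hat N$ be the component of $N'$ of $H$--weight $0$, and put $\hat Y=Y-H$.

\begin{proposition}\label{P:main}
With this notation:
\begin{itemize}
\item[(a)] $(e^{\bi N'}F)^H=e^{\bi\hat N}F$. Consequently $[e^{\bi\hat N}F,N]=[e^{\bi N'}F,N]$, and $\varphi:=e^{\bi(N+\hat N)}F$ lies in $D$.
\item[(b)] There is a standard triple $\{\hat N^+,\hat Y,\hat N\}\subset\fh$ commuting with \eqref{E:triple}.
\item[(c)] $N+\hat N$ and $N+N'$ are conjugate under $L$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\fz$ be the centralizer of \eqref{E:triple} in $\fh$. Since $Y$ and $H$ act alike on the triple, $\hat Y\in\fz$. Moreover $\ad\hat Y=\ad Y$ on $\fz$.

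\smallskip
\emph{Step 1.} As $[N,N']=0$, (A2) shows that $N'$ has only $H$--weights $\le0$, and that $\hat N\in\fz_{-2}$. Since $e^{tH}$ fixes $F$,
\[
  e^{tH}e^{\bi N'}F=\exp\big(\bi\,\Ad(e^{tH})N'\big)F\ \longrightarrow\ e^{\bi\hat N}F .
\]
Now $H$ grades $W(N)$, so Lemma \ref{L:limit} applies to the nilpotent orbit $(e^{\bi N'}F;N)$. This gives (a).

\smallskip
\emph{Step 2.} To prove (b) we must show that $\hat Y\in[\fz_2,\hat N]$. By (A1), the trace form of $V$ pairs $\fz_m$ perfectly with $\fz_{-m}$. Since it is invariant, the orthogonal complement of $[\fz_2,\hat N]$ in $\fz_0$ is
\[
  \{\xi\in\fz_0\mid[\xi,\hat N]=0\}.
\]
So it suffices to show that $\tr(\xi\hat Y)=0$ for each such $\xi$.

The group $\exp(\bR\xi)$ fixes $F$, $N$ and $\hat N$, and therefore fixes $\varphi\in D$. The stabilizer of $\varphi$ is compact, so $\xi$ has purely imaginary eigenvalues. On the other hand $\hat Y$ has integer eigenvalues and commutes with $\xi$. Thus the real number $\tr(\xi\hat Y)$ is purely imaginary, and vanishes.

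\smallskip
\emph{Step 3.} Consider the path in $\fh_{-2}$ given by
\[
  M_t=N+\Ad(e^{tH})N'=\Ad(e^{tH})\big(e^{2t}N+N'\big),\qquad M_\infty=N+\hat N .
\]
It is continuous on $[0,\infty]$, and $M_0=N+N'$. For finite $t$, the element $M_t$ is $L$--conjugate to a point of $\sigma$, so $Y$ grades $W(M_t)$. The same holds for $t=\infty$, as one sees by adding the two commuting triples.

By (A4), $[\fh_0,M_t]=\fh_{-2}$ for every $t$. That is, the $L$--orbit of each $M_t$ is open in $\fh_{-2}$. Since the path is connected, it lies in a single orbit.
\end{proof}

\subsection{Proof of Theorem \ref{T:1}}

It is enough to treat $\Psi_D$. Let $\theta$ and $J$ realize $a\preceq b$, and put $N=N_J$ and $N'=N_{J^c}$. Then $(F;N,N')$ is an $\bR$--split nilpotent orbit with
\[
  a=[e^{\bi N'}F,N]\qquad\text{and}\qquad b=[F,N+N'] .
\]
By Proposition \ref{P:main}(a,b) and Lemma \ref{L:hor}, $(F;N,\hat N)$ is an $\SL(2)$--orbit. By (a) we have $a=[e^{\bi\hat N}F,N]$. By (c) we have $b=[F,N+\hat N]$, because $L$ fixes $F$. \qed

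\medskip
The compatibility of $\preceq$ with the closure orders, obtained in \cite{KPR} through the classification of \cite{Ro}, follows directly.

\begin{corollary}
If $a\preceq b$, then $\pi(a)\subset\overline{\pi(b)}$ and $\phi_\infty(b)\subset\overline{\phi_\infty(a)}$.
\end{corollary}

\begin{proof}
For $\bR$--split $(F;M)$, the orbit $\phi_\infty([F,M])$ is $G(\bR)^+\cdot F$ \cite[\S5.1]{KP2}. Conjugation by $t^{-\hat Y/2}$ shows that $(e^{\bi t\hat N}F;N)$ and $(F;N+t\hat N)$ are $\bR$--split representatives of $a$ and $b$ for all $t>0$. Let $t\to0$.
\end{proof}

\section{Chains of faces}\label{S:chain}

To iterate Proposition \ref{P:main} we need to know that passing from $\theta$ to $\theta^H$ preserves the class of every face.

\subsection{Invariance of the face classes}

\begin{lemma}\label{L:rigid}
If $(F_t;N)$ is a continuous path of nilpotent orbits on $D$, with $N$ fixed, then $[F_t,N]$ is constant.
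\end{lemma}

\begin{proof}
Let $H\in\fg_\bR$ be the neutral element of a standard triple for $N$, and put $W=W(N)$. The numbers $\dim F_t^p\cap W_m$ are upper semicontinuous in $t$. By Hodge symmetry on $\mathrm{Gr}^W$, their sum over a fixed large range of $p$ does not depend on $t$. So each is constant, and the filtration induced by $F_t$ on $\mathrm{Gr}^W$ varies continuously. Under the isomorphism $V_\bR\simeq\mathrm{Gr}^W$ given by $H$, this filtration is $F_t^H$.

The operators $A_t$ attached to $F_t^H$ by Lemma \ref{L:tensor} define a continuous family of homomorphisms from the circle to the centralizer of $N$ and $H$ in $G(\bR)^+$. The members of a connected family of homomorphisms from a compact group to a Lie group are conjugate. Since $A_t$ and $H$ determine $F^H_t$, the pairs $(F_t^H;N)$ are conjugate. Now apply Lemma \ref{L:limit}.
\end{proof}

\begin{corollary}\label{C:faces}
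If $\theta$ is a positive nilpotent orbit and $H\in\fg_\bR$ grades $W$, then $\psi_{\theta^H}=\psi_\theta$.
\end{corollary}

\begin{proof}
By Lemma \ref{L:limit} we may take $H=\tilde Y$, so that every $N_j$ has $H$--weight $-2$. Then $(e^{tH}F;N_1,\dots,N_\ell)$, $0\le t\le\infty$, is a path of positive nilpotent orbits from $\theta$ to $\theta^H$. Apply Lemma \ref{L:rigid} to $(\exp(\bi N_{J^c})e^{tH}F;N_J)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:2}}\label{S:T2}

We show by induction on $\ell$ that every adapted subalgebra $\fh$ contains triples satisfying the hypotheses of Lemma \ref{L:hor}, the equalities \eqref{E:chain}, and
\begin{equation}\label{E:L}
  \textstyle\sum\hat N_j\in\Ad(L)\sum N_j .
\end{equation}
For $\ell=0$ we have $Y=0$ and $F\in D$, and there is nothing to prove.

For $\ell\ge1$, apply Proposition \ref{P:main} with $N=N_1+\dots+N_{\ell-1}$ and $N'=N_\ell$. Take $\{\hat N^+,\hat Y,\hat N\}$ as the $\ell$th triple, and let $\fh'$ be its centralizer in $\fh$. The nilpotent orbit
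\[
  \eta=(e^{\bi N_\ell}F;N_1,\dots,N_{\ell-1})
\]
is positive, and $H$ grades its weight filtration. By Proposition \ref{P:main}(a),
\[
  \eta^H=(e^{\bi\hat N}F;N_1^H,\dots,N_{\ell-1}^H),\qquad\textstyle\sum_{j<\ell} N_j^H=N .
\]

We claim that $\fh'$ is adapted to $\eta^H$. It is reductive by (A1), and it contains $H$. Each $N_j^H$ has weight $-2$ for both $Y$ and $H$, so it commutes with $\hat Y$. The $H$--weights of $N_j$ are $\le-2$ and those of $N_\ell$ are $\le0$, so the weight $-2$ part of $[N_j,N_\ell]=0$ reads $[N_j^H,\hat N]=0$. Hence $N_j^H\in\fh'$ by (A2). Finally, $\ad H=\ad Y$ on $\fh'$, and $\fh'$ commutes with $\hat N$. So $\fh'_{2r}$ maps $e^{\bi\hat N}F^p$ into $e^{\bi\hat N}F^{p+r}$. This proves the claim.

The inductive hypothesis for $\eta^H$ and $\fh'$ supplies the first $\ell-1$ triples, and an $\SL(2)$--orbit $\hat\eta=(e^{\bi\hat N}F;\hat N_1,\dots,\hat N_{\ell-1})$. The $\ell$ triples commute, their neutral elements sum to $H+\hat Y=Y$, and $\exp(\bi\sum_{j\le\ell}\hat N_j)F\in D$. So Lemma \ref{L:hor} applies. For $J=\{1,\dots,j\}$ with $j<\ell$, the inductive hypothesis and Corollary \ref{C:faces} give
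\[
  \psi_{\hat\theta}(J)=\psi_{\hat\eta}(J)=\psi_{\eta^H}(J)=\psi_\eta(J)=\psi_\theta(J).
\]
The group $L'$ attached to $\fh'$ lies in $L$ and fixes $\hat N$. So \eqref{E:L} for $\eta^H$ shows that $\sum_{j\le\ell}\hat N_j\in\Ad(L)(N+\hat N)$. Proposition \ref{P:main}(c) now yields \eqref{E:L}, and with it the case $j=\ell$ of \eqref{E:chain}. \qed

\subsection{The Cattani--Kaplan--Schmid cone}\label{S:CKS}

The cone $\hat\sigma$ in \cite[Theorem 3.11]{KPR} is the one attached to $\theta$ by \cite[(4.20)(i)--(iii)]{CKS}. We recall its description only to see that it is among our cones.

It comes from commuting horizontal triples in $\fg_\bR$ whose neutral elements $\hat Y_j$ preserve the $I^{p,q}$ of $\theta$ and sum to $Y$. The partial sum $Y_{(j)}=\hat Y_1+\dots+\hat Y_j$ grades $W(N_1+\dots+N_j)$ and gives $N_1,\dots,N_j$ weight $-2$. The generator $\hat N_j$ is the component of $N_j$ of $Y_{(j-1)}$--weight $0$.

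Start the induction of \S\ref{S:T2} with the diagonal Levi. When $j$ variables remain, the grading is $Y_{(j)}$, and $Y_{(j-1)}$ lies in the current $\fh_0$ because it commutes with $Y_{(j)}$ and the later triples. By (A4) it is the neutral element of a triple in the current $\fh$ for $N_1+\dots+N_{j-1}$. After projecting the nilpositive element to $\fh_2$, we may use this triple in \eqref{E:triple}. These choices produce $\hat\sigma$, which therefore satisfies \eqref{E:chain}. Listing first the generators of a given face, we conclude that a relation realized by $\sigma$ is realized by $\hat\sigma$.

\appendix

\section{Representation theory background}

A \emph{standard triple} $\{N^+,H,N\}$ satisfies $[H,N^+]=2N^+$, $[H,N]=-2N$ and $[N^+,N]=H$. Its members are called nilpositive, neutral and nilnegative, and the zero triple is allowed. A semisimple endomorphism $H$ with integer eigenvalues \emph{grades} $W$ if $W_m=\bigoplus_{j\le m}\ker(H-j)$. The eigenvalues of $\ad H$ are the \emph{$H$--weights}.

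Throughout, $\fh\subset\mathfrak{gl}(V_\bR)$ is \emph{reductive}, meaning that it is the Lie algebra of a reductive algebraic $\bR$--subgroup. The facts below are classical; see \cite{CM,Ko}.

\subsection*{(A1) Trace forms}
The form $\tr(\xi\eta)$ is nondegenerate on $\fh$. The centralizer in $\fh$ of a semisimple element of $\fh$, or of a standard triple in $\fh$, is again reductive.

\subsection*{(A2) Standard triples}
In a finite-dimensional representation of a standard triple, $H$ grades $W(N)$, and $N$ maps the weight $0$ space onto the weight $-2$ space. The kernel of $N$ is a sum of subspaces of weight $\le0$, and its part of weight $0$ is killed by the whole triple.

\subsection*{(A3) Gradings}
Let $H,H'\in\fh$ grade the same filtration, and let $\fn\subset\fh$ be the sum of the spaces of negative $H$--weight. Then $H'=\Ad(u)H$ for some $u\in\exp\fn$. Indeed $H'-H\in\fn$, and $\Ad(\exp\fn)H=H+\fn$ because $\ad H$ is invertible on $\fn$. If $H$ and $H'$ commute, they are equal.

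\subsection*{(A4) The graded Jacobson--Morozov theorem}
Let $Y\in\fh$ be semisimple with integer eigenvalues, let $\fh_m$ be the eigenspaces of $\ad Y$, and let $N\in\fh_{-2}$. Then there is a standard triple $\{N^+,H,N\}$ with $N^+\in\fh_2$ and $H\in\fh_0$.

To see this, take any standard triple in $\fh$ for $N$, and let $H$ be the component in $\fh_0$ of its neutral element. Then $[H,N]=-2N$ and $H\in[\fh,N]$. By Morozov's lemma, these two conditions imply that $H$ and $N$ extend to a standard triple. Replace its nilpositive element by the component in $\fh_2$.

If moreover $Y$ grades $W(N)$, then $H=Y$ by (A3), and so $[\fh_0,N]=\fh_{-2}$ by (A2).

\end{document}
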